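\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{thmI}{Theorem I}
\newtheorem*{thmII}{Theorem II}
\newtheorem*{thmIII}{Theorem III}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\bbA}{\mathbb A_2}
\newcommand{\bbH}{\mathbb H_2}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\df}{\operatorname{def}}

\title{\bf Hard disks on triangular and hexagonal lattices:\\
a short proof of high-density order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Mazel, Stuhl and Suhov on the ground states, the
Peierls bound and the pure phases of hard disks of diameter $D$ on the triangular lattice
$\bbA_2$ and the honeycomb lattice $\bbH_2$. No computer is needed. Obtuse Delaunay
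triangles are handled by truncating side-lengths in the cotangent formula for the area, and
the exceptional diameters on $\bbH_2$ come out of an elementary lemma on L\"oschian numbers.

The original statement needs one correction: on $\bbH_2$ the values $D^2=16$ and $256$
exhibit sliding. We find all periodic ground states for these two values, and prove the
theorem in full for every other value that it covers.
\end{abstract}

\section{A summary of results}

\subsection{Introduction}
We study random configurations of non-overlapping disks of diameter $D$ centered at sites of
the unit triangular lattice $\bbA_2$ or the unit honeycomb lattice $\bbH_2$. Each disk has
weight $u$, the fugacity. Coexistence of phases at large $u$ in a hard-core (H-C) lattice
gas was first proved by Dobrushin \cite{Dob}, and a sequence of diameters on $\bbA_2$ was
treated in \cite{HeP}. Mazel, Stuhl and Suhov \cite{MSS} addressed all diameters. Their main
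result, Theorems I--III of that paper, lists the \emph{periodic ground states} (PGSs),
establishes a \emph{Peierls bound}, and deduces the structure of the \emph{extreme Gibbs
measures} (EGMs) from the Pirogov--Sinai (PS) theory. On $\bbH_2$ it excludes
$D^2=4,7,31,133$, where there is \emph{sliding}, that is, infinitely many PGSs.

The proof in \cite{MSS} minimizes a re-distributed area over groups of up to four Delaunay
triangles. It uses a computer for $D^2<400$ on $\bbA_2$, for a scan of all $D^2<54^4$ on
$\bbH_2$, and for a separate minimization at the $184$ values left by the scan. On $\bbA_2$,
and on $\bbH_2$ when $3\mid D^2$, one can use minimal Voronoi cells instead
\cite{MSS,MSS3}, at the price of a non-explicit Peierls constant. The general criteria of
\cite{JaL,HeJ,He} derive crystallization from a tiling property or a sharp local volume
inequality, which has to be supplied for each model. We know of no other proof for the
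remaining diameters on $\bbH_2$.

This paper does the following.
\begin{description}
\item[\rm(i)] We prove Theorems I--III of \cite{MSS} for every $D$ on $\bbA_2$, and for
every $D$ on $\bbH_2$ with $D^2\ne4,7,16,31,133,256$. The Peierls constant is explicit and
slightly larger than the original one. All finite checks are displayed in the text.
\item[\rm(ii)] We show that $16$ and $256$ must be left out. They are listed as non-sliding
in \cite{MSS,MSS1}, but Theorems I(ii) and II of \cite{MSS} are false for them; see
Section~\ref{sliding}. We determine their PGSs and make no claim about their EGMs.
\end{description}
As in \cite{MSS}, the general PS theory is quoted. We do not revisit the examples of
\cite{MSS} that decide, for $D^2=49,147,169$, which of several classes of PGSs is dominant.

\subsection{The method and its sources}
The area of a triangle is a linear combination of its squared sides, with cotangents as
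coefficients. In a Delaunay triangulation the two coefficients of an edge have a
non-negative sum. We may therefore shorten all long edges at once, after which no obtuse
triangle is left. This settles $\bbA_2$, and $\bbH_2$ with $3\mid D^2$, in a page. For the
other diameters we use the two-coloring of $\bbH_2$, and compare the two triangles adjacent
to an edge whose ends have the same color.

The candidate ground states, their densities and the contours are taken from \cite{MSS}. So
is the use of saturated Delaunay triangulations, which follows \cite{ChW}. The positivity of
Delaunay cotangent weights is classical (see \cite{BoS}), and Kennedy \cite{Ke} used an
equivalent fact to compensate flat triangles in disk packings. We combine it with the
Neuberg--Pedoe inequality \cite{Pe}. Lemma~\ref{unit} develops an observation from the proof
of \cite[Lemma 4.8]{MSS}. The search along lattice rows in Lemma~\ref{gaps} is in the spirit
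of Bambah and Chowla \cite{BC}.

\section{Preliminaries and basic facts}

\subsection{The H-C model on $\bbA_2$ and $\bbH_2$}
Put $\zeta=e^{\mathrm i\pi/3}$, $\omega=\zeta^2$, $\theta=\mathrm i\sqrt3$, and
$\bbA=\bbZ[\omega]=\{(h+d\theta)/2:\ h\equiv d \bmod 2\}$. The \emph{color} of a site is its
residue in $\bbA/\theta\bbA=\{0,\pm1\}$, and $\bbH$ is the set of sites of non-zero color.
Conjugation and multiplication by $\omega$ preserve colors. The numbers $|v|^2$, $v\in\bbA$,
are called \emph{L\"oschian}. Modulo $3$, $|v|^2$ is $0$ if $v$ has color $0$ and is $1$
otherwise. The L\"oschian multiples of $3$ are the numbers $3m$ with $m$ L\"oschian; let
$t^*$ be the least of them that is $\ge t$.

We may assume that $N=D^2$ is L\"oschian. We also assume $N>1$, since for $N=1$ the sites
are independent. An \emph{admissible configuration} (AC) is a set $\psi$ of sites, called
particles, at mutual distances $\ge D$. It is \emph{saturated} if no particle can be added.
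It is a \emph{ground state} if no admissible change in a bounded region increases the number
of particles. A \emph{Gibbs measure} is a probability measure on ACs whose conditional
distribution in any finite set, given the outside, is proportional to $u^{\#\psi}$ on the
admissible completions. Two PGSs are \emph{equivalent} if a lattice symmetry takes one to
the other.

Areas are denoted by $\Delta$ and measured in units of $\sqrt3/4$, so that lattice triangles
have integer area. For a triangle with \emph{squared} sides $x,y,z$, Heron's formula reads
\begin{equation}\label{heron}
3\Delta(x,y,z)^2=4xy-(x+y-z)^2 .
\end{equation}
We use two standard facts. A triangulation is Delaunay (no vertex lies inside a
circumcircle) if and only if the two angles opposite each edge add up to at most $\pi$. A
Delaunay triangulation joins each vertex to a nearest neighbor.

\subsection{Configurations of types $\alpha$, $\beta$ and $\gamma$}
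On $\bbH$, call the nine values of $N$ in Table~\ref{tab} \emph{exceptional}. For them the
table defines a number $\sigma$. Otherwise put $\sigma=N$ on $\bbA$ and $\sigma=N^*$ on
$\bbH$. The least possible area per particle will turn out to be $2\sigma$.

\begin{table}[ht]
\centering
\begin{tabular}{c|ccccccc|cc}
$N$&13&28&49&64&67&97&157&16&256\\ \hline
$N^*$&21&36&57&75&75&108&171&21&273\\
$\sigma$&16.5&33&55.5&72&75&106.5&169.5&20.25&272.25\\
$(a,k)$&(3,1)&(4,2)&(5,3)&(6,0)&(6,2)&(7,3)&(9,1)&&\\
$y_0$&16&31&52&73&73&103&169&&\\
$y_1$&19&37&61&73&79&112&172&&\\
$z_0$&21&39&63&81&84&117&183&&
\end{tabular}
\caption{The exceptional values: type $\beta$ on the left, type $\gamma$ on the
right.}\label{tab}
\end{table}

An \emph{$\alpha$-configuration} of squared side $|v|^2$ is a set $v_0+v\bbA$ contained in
the lattice.

For the first seven exceptional values put $v=(3a-2+k\theta)/2$, so that $|v|^2=N$. A
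\emph{$\beta$-tile} is a quadrilateral $OABC$ with vertices in $\bbH$ that is congruent to
\begin{equation}\label{tile}
O=1,\qquad A=1+\zeta v,\qquad B=2+v,\qquad C=1+\bar\zeta v .
\end{equation}
It has $|OA|=|OC|=D$, $\angle O=2\pi/3$, $|BC|^2=y_0$, $|AB|^2=y_1$ and $|OB|^2=z_0$. Its
halves $OBC$ and $OAB$ have areas $\sigma-k/2$ and $\sigma+k/2$. The ends of each side have
opposite colors, so the half-turns about the midpoints of the sides preserve $\bbH$. As for
any quadrilateral, they generate a tiling of the plane, periodic along the two diagonals.
Its vertex set is a \emph{$\beta$-configuration}.

For $N=16,256$, a \emph{$\gamma$-tile} is an equilateral triangle of side $2D+1$ whose sides
are divided cyclically in the ratio $D:(D+1)$, all six points lying in $\bbH$. The division
points cut it into an equilateral triangle of squared side $N^*=N+D+1$ and three
\emph{corner triangles} with squared sides $N,(D+1)^2,N^*$. A \emph{$\gamma$-configuration}
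is the vertex set of any tiling by $\gamma$-tiles in which these small triangles meet edge
to edge.

In all three cases the triangles are acute and have sides $\ge D$ (for type $\alpha$ we take
$|v|\ge D$). So they form a Delaunay triangulation, and the configuration is admissible. For
types $\beta$ and $\gamma$ the mean area of a triangle is $\sigma$.

\section{Main theorems}

\subsection{Templates and contours}
Suppose the lattice is $\bbA$, or it is $\bbH$ and
\begin{equation}\label{ns}
N\ne4,\ 7,\ 16,\ 31,\ 133,\ 256 .
\end{equation}
Put $\ell=2\sigma$ for exceptional $N$ and $\ell=\sigma$ otherwise. The PGSs listed in
Theorem~I are $\ell\bbA$-periodic, since they have period lattices whose index in $\bbA$
divides $\ell$. A \emph{template} is a translate of the rhombus
$[0,\ell)+[0,\ell)\omega$ by a vector of $\ell\bbA$. These are the templates of \cite{MSS};
for exceptional $N$ that paper leaves a choice of periods, which we have fixed.

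The \emph{block} of a template is its union with its $8$ neighbors. A template is
\emph{$\varphi$-correct} in an AC $\psi$ if $\psi$ agrees with the PGS $\varphi$ on its
block. A \emph{contour} $\Gamma$ consists of a connected component $\Supp\Gamma$ of the
templates that are correct for no PGS, together with the restriction of $\psi$ to it. Let
$\|\Gamma\|$ be the number of templates in $\Supp\Gamma$. If it is finite, the \emph{weight}
of $\Gamma$ is
\[
w(\Gamma)=u^{\#(\psi\cap\Supp\Gamma)-\#(\varphi\cap\Supp\Gamma)} .
\]
This does not depend on the PGS $\varphi$, as all PGSs have the same density.

\subsection{Ground states, the Peierls bound and pure phases}

\begin{thmI}
\begin{description}
\item[\rm(i)] On $\bbA$ the PGSs are the $\alpha$-configurations of squared side $N$.
\item[\rm(ii)] On $\bbH$, assume \eqref{ns}. If $N$ is not exceptional, the PGSs are the
$\alpha$-configurations of squared side $N^*$. If $N=13,28,49,64,97,157$, they are the
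$\beta$-configurations. If $N=67$, they are the $\beta$-configurations and the
$\alpha$-configurations of squared side $75$.
\item[\rm(iii)] On $\bbH$ with $N=16,256$, the PGSs are the periodic
$\gamma$-configurations.
\end{description}
The set of PGSs is finite in cases {\rm(i)} and {\rm(ii)} and infinite in case {\rm(iii)}.
\end{thmI}

\begin{thmII}
In cases {\rm(i)} and {\rm(ii)}, for $u>1$, every finite contour satisfies
$w(\Gamma)\le u^{-p\|\Gamma\|}$ with $p=1/(125\sigma)$.
\end{thmII}

In our units the constant of \cite{MSS} is $1/(144\sigma)$. Theorem~I is proved in
Section~\ref{pgs}, except for the infinitude in case (iii), which is in
Section~\ref{sliding}. Theorem~II is proved in Section~\ref{peierls}.

A PGS $\varphi$ \emph{generates} a measure $\mu_\varphi$ if $\mu_\varphi$ is the limit of
the Gibbs distributions with boundary condition $\varphi$ along van Hove sequences of unions
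of templates.

\begin{thmIII}
In cases {\rm(i)} and {\rm(ii)} there is $u_0$ such that for each $u\ge u_0$ there is a
non-empty set of PGSs, called dominant, with the following properties.
\begin{description}
\item[\rm(i)] Each dominant $\varphi$ generates an EGM $\mu_\varphi$, and there are no other
EGMs. These measures are mutually singular, and $g\mu_\varphi=\mu_{g\varphi}$ for every
lattice symmetry $g$.
\item[\rm(ii)] The dominant PGSs form a union of equivalence classes. In particular, there
are at least $2N/3$ EGMs, and if there is only one class then every PGS is dominant.
\item[\rm(iii)] As $m\to\infty$, the Gibbs distribution on the torus of $2m\times2m$
templates converges to the uniform mixture of the $\mu_\varphi$.
\item[\rm(iv)] Under $\mu_\varphi$, almost surely all contours are finite and each site is
covered or enclosed by finitely many of them. The $\varphi$-correct templates have exactly
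one infinite component, and for a PGS $\varphi'\ne\varphi$ the $\varphi'$-correct ones have
none. For every PGS there are infinitely many finite components.
\item[\rm(v)] Each $\mu_\varphi$ has a convergent polymer expansion and exponentially
decaying correlations.
\item[\rm(vi)] $\mu_\varphi$ tends weakly to the point mass at $\varphi$ as $u\to\infty$
with $\varphi$ dominant.
\end{description}
\end{thmIII}

We quote the PS theory in the following form. Take a model on $\bbZ^2$ with finitely many
spin values and a translation-invariant interaction of finite range. Hard-core exclusions
are allowed if some spin value is compatible with all others (see \cite{MSS2} and
Remark~\ref{soft}). Suppose there are finitely many PGSs, all constant, and
$w(\Gamma)\le e^{-\tau\|\Gamma\|}$ with $\tau$ large enough. Then there is a non-empty set
of \emph{stable} PGSs for which the following holds, and the same is true after a small
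perturbation of the interaction.
\begin{description}
\item[\rm(PS1)] Each stable $\varphi$ generates a translation-invariant EGM with a
convergent polymer expansion and exponential decay of correlations. Almost surely all
contours are finite, finitely many of them surround any site, and the configuration equals
$\varphi$ outside the external contours. A given contour is external with probability at
most $e^{-\tau\|\Gamma\|/3}$ \cite{PiS,Za}.
\item[\rm(PS2)] Every periodic Gibbs measure is a mixture of these measures \cite{Za}, and
in two dimensions every Gibbs measure is periodic \cite{DoS}.
\item[\rm(PS3)] The torus measures converge to their uniform mixture \cite{BI}.
\end{description}

\begin{proof}[Proof of Theorem III]
Regard the content of a template as a spin. By Theorems I and II the hypotheses above hold
with $\tau=p\ln u$. Call the stable PGSs dominant. Then (PS1)--(PS3) give the first
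sentences of (i) and (iv), as well as (iii) and (v).

Sum the bound in (PS1) over the contours surrounding a site. The probability that $\psi$
differs from $\varphi$ there tends to $0$ as $u\to\infty$, uniformly in the site. This gives
(vi). It also shows that, for large $u$, $\varphi$ is the set of sites occupied with
$\mu_\varphi$-probability $>1/2$. So the $\mu_\varphi$ are distinct and, being extreme,
mutually singular. For the same reason the EGM $g\mu_\varphi$ must be $\mu_{g\varphi}$. The
symmetries act transitively on sites and a PGS occupies at most a fraction $3/(2N)$ of them,
so a class has at least $2N/3$ members. This proves (i) and (ii).

The external contours are finite and do not touch, so the templates outside them form the
only infinite correct component. A finite island of any PGS, surrounded by empty templates,
has positive probability. By ergodicity it occurs infinitely often, which completes (iv).
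\end{proof}

\begin{remark}\label{soft}
The theorem of \cite{DoS} is written for bounded interactions, and \cite{MSS} applies it to
the H-C model directly. Here is a reduction to the bounded case. Given an arbitrary set $X$
of sites, go through the cosets of $\ell\bbA$ in a fixed order. Call a site blocked if it is
closer than $D$ to a site accepted earlier, and accept the unblocked sites of $X$. Give
weight $u$ to each accepted site and $1/u$ to each blocked site of $X$. This interaction is
bounded and of finite range, has the same PGSs, and inherits the Peierls bound. Perturb it
by a factor $u/(u+1)$ at every blocked site. The two weights of a blocked site now add up to
$1$, so every H-C Gibbs measure is the law of the accepted sites under a Gibbs measure of
the new model.
\end{remark}

\section{The PGSs via truncated side-lengths}\label{pgs}

\subsection{Charges of Delaunay triangles}
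Let $\psi$ be a periodic AC, viewed on a large torus $\mathbb T$. Its \emph{deficit} is
$\df(\psi)=\Delta(\mathbb T)/(2\sigma)-\#\psi$. The configurations listed in Theorem~I have
deficit $0$. In the lemmas below $\psi$ is saturated, and we fix a periodic Delaunay
triangulation of it. Counting angles shows that it has $2\#\psi$ triangles. Every point of
the plane is within $1$ of a site, and every site is within $\sqrt{N-1}$ of a particle. So
all circumradii are at most $R=\sqrt{N-1}+1$.

Let $\vartheta_e$ be the angle of a triangle $T$ opposite its side $e$. Define the
\emph{charge} of $T$ by
\[
c(T)=\frac1{\sqrt3}\sum_{e}\min(|e|^2,2N)\cot\vartheta_e .
\]

\begin{lemma}\label{charge}
{\rm(a)} $2\sigma\df(\psi)\ge\sum_T(c(T)-\sigma)$.

{\rm(b)} If $x,y,z\in[N,2N]$ and the squared sides of $T$ are at least $x,y,z$, then
$c(T)\ge\Delta(x,y,z)$. If no squared side of $T$ exceeds $2N$, then $c(T)=\Delta(T)$.
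\end{lemma}

\begin{proof}
By \eqref{heron}, the derivative of $\Delta$ in $z=|e|^2$ is
$(x+y-z)/(3\Delta)=\cot\vartheta_e/\sqrt3$. As $\Delta$ is homogeneous of degree one,
$\sqrt3\,\Delta(T)=\sum_e|e|^2\cot\vartheta_e$. This gives the last claim. It also gives
\[
\sqrt3\sum_T\bigl(\Delta(T)-c(T)\bigr)
=\sum_e\max(|e|^2-2N,0)\,(\cot\vartheta_e+\cot\vartheta'_e)\ge0,
\]
because the two angles opposite $e$ satisfy $\vartheta_e+\vartheta_e'\le\pi$. Since
$2\sigma\df(\psi)=\sum_T(\Delta(T)-\sigma)$, (a) follows.

For (b), rewrite \eqref{heron} as
\begin{equation}\label{lorentz}
9\Delta^2=(x+y+z)^2-4V,\qquad V=\tfrac12\bigl[(x-y)^2+(y-z)^2+(z-x)^2\bigr].
\end{equation}
Thus $\Delta$ is a Lorentzian norm on its forward cone, and so is concave. A concave
homogeneous function satisfies $\nabla\Delta(\xi)\cdot\xi'\ge\Delta(\xi')$; this is the
Neuberg--Pedoe inequality. Hence $c(T)$ is at least the area of the triangle with the
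truncated sides. Finally, $\Delta$ is increasing in each variable on $[N,2N]^3$, where
$x+y-z\ge0$.
\end{proof}

\subsection{The lattice $\bbA_2$, and $\bbH_2$ with $3\mid N$}\label{easy}
Here $\sigma=N$. Call a triangle a \emph{defect} unless it is equilateral with side $D$. If
a defect has no squared side above $2N$, its charge is its area, which is an integer greater
than $N$. Otherwise its charge is at least $\Delta(N,N,2N)=2N/\sqrt3\ge N+2/5$, as $N\ge3$.
Therefore
\begin{equation}\label{key}
2\sigma\df(\psi)\ge\tfrac25\,\#\{\text{defects}\}.
\end{equation}
Sections \ref{near}--\ref{excess} prove \eqref{key}, with another notion of defect, in the
remaining cases. In those sections the lattice is $\bbH$, $3\nmid N$ and $N\ne4,7,31,133$.
Thus $N\ge13$ and $N^*\ge21$. Such an $N$ is called \emph{ordinary} if it is not
exceptional; then $N\ge19$.

\subsection{Nearly equilateral triangles on $\bbH_2$}\label{near}
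Call an edge \emph{pure} if its ends have the same color. Its squared length is then a
multiple of $3$, hence at least $N^*$. A triangle is \emph{pure} if all its sides are.
Otherwise it is \emph{mixed}: it has one pure side, the \emph{base}, and two \emph{legs}. We
write $[x,y;z]$ for a mixed triangle with squared legs $x\le y$ and squared base $z$. For
any triangle put
\[
n=\tfrac12(x+y+z-3\Delta),\qquad\text{so that}\qquad V=n(x+y+z-n)
\]
by \eqref{lorentz}. A mixed triangle with $n=1$ is called \emph{tight}. Finally, let
\[
K=N+2+2\sqrt{3(N-1)} .
\]
Then $K=2N+1$ for $N=13$, and $K<2N$ for $N\ge16$.

\begin{lemma}\label{unit}
{\rm(a)} If $x,y,z\in[N,K]$ then $n\le4$, with equality only for $N,N,K$ in some order.

{\rm(b)} A mixed triangle is tight or has $n\ge4$. For a tight one there are integers
$a\ge b$ with
\[
z=3(a^2-ab+b^2),\qquad x=z+1-3a,\qquad y=z+1-3b,\qquad\Delta=z-a-b .
\]

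{\rm(c)} If a second tight triangle lies across the base, the two areas add up to $2z$,
$2z-3a$ or $2z-3b$. In the last two cases a leg of the second triangle is obtained by
rotating the leg $x$, respectively $y$, through $2\pi/3$ about its end on the base.
\end{lemma}

\begin{proof}
(a) Let $N+t=\max(x,y,z)$, so that $V\le t^2$ and $x+y+z\ge3N+t$. Suppose $n\ge4$. As
$n\le(x+y+z)/2$, we get $t^2\ge V\ge4(x+y+z-4)\ge4(3N+t-4)$. This means $t\ge K-N$, so
equality holds throughout.

(b) Translate the triangle so that its vertices are $0$, $r$ and $\zeta r+\epsilon$, with
$r$ the base. Then $\Delta=z+\frac2{\sqrt3}\operatorname{Im}(\bar r\epsilon)$, and expanding
the squared legs gives $n=|\epsilon|^2$. The color of $\epsilon$ is non-zero, so
$n\equiv1\bmod3$. If $n=1$, define $a,b$ by the formulas for $x,y$. They are integers
because $x\equiv y\equiv1\bmod 3$. The definition of $n$ gives $\Delta$, and the equation
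$V=x+y+z-1$ gives $z$.

(c) The second apex is $\bar\zeta r+\epsilon'$ with $|\epsilon'|=1$, and the total area is
$2z+\frac2{\sqrt3}\operatorname{Im}(\bar r(\epsilon-\epsilon'))$. The apexes have the same
color, so $\epsilon'$ is $\epsilon$, $\bar\omega\epsilon$ or $\omega\epsilon$. The first
choice gives $2z$. For the second, the new apex is $\bar\omega$ times the old one, and
$1-\bar\omega=\theta\bar\zeta$ turns the total into $z-1+|\zeta r+\epsilon|^2$. The third is
the same with the ends of the base exchanged.
\end{proof}

\subsection{Gaps between L\"oschian numbers}
For integers $a\ge\max(1,|b|)$ put
\[
Q=a^2-ab+b^2,\qquad x=3(Q-a)+1,\qquad k=|2b-a| .
\]
Call $Q-m$ a \emph{drop} if $m$ is L\"oschian, and let $j\ge0$ be the largest drop below
$a$. Then $x^*=3(Q-j)$. Call the pair $(a,b)$ \emph{regular} if $b\ge0$ and $j>a/2$, or if
$b<0$ and $j\ge1$.

\begin{lemma}\label{gaps}
{\rm(a)} If $b\ge0$ then $j\ge k-1$. If $b<0$ then $j\ge a+b-1$.

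{\rm(b)} An irregular pair has $x\in\{1,4,7,31,133\}$; or it has $b\ge0$ and $(a,k)$ in
Table~\ref{tab}, with $x$ the value heading that column; or it is one of $(2,-1)$, $(3,-2)$,
$(6,-5)$, with $x=16,49,256$.

{\rm(c)} If $N$ is ordinary, then $N^*-N+\frac{11}5\le2\sqrt{(N-1)/3}$.
\end{lemma}

\begin{proof}
The numbers $q(h,d)=(3h^2+d^2)/4$ with $h\equiv d\bmod2$ are L\"oschian, and $Q=q(a,k)$.

\emph{Proof of {\rm(a)} and {\rm(b)} for $b\ge0$.} Here $k\le a$. The numbers $q(a,k-2)$ and
$q(a,k-4)$ give the drops $k-1$ and $2k-4$. This proves (a). One of the two drops lies in
$(a/2,a)$ unless
\begin{equation}\label{row}
a\ge\max(2k-2,\,4k-8).
\end{equation}
For odd $m$ the number $q(a-1,k+m)$ gives the drop $(6a-f_m)/4$, where $f_m=m^2+2km+3$. This
drop lies in $(a/2,a)$ exactly when $2a<f_m<4a$. For $m\ge5$ we have $f_{m+2}<2f_m$. So if
$f_5<4a$, the last $f_m$ below $4a$ will do. An irregular pair therefore satisfies
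\eqref{row}, $f_5\ge4a$ and $f_3\notin(2a,4a)$. The last two conditions give
\[
2a\le3k+6\qquad\text{or}\qquad 6k+12\le2a\le5k+14 .
\]
Together with \eqref{row} this forces $k\le4$. As $a\equiv k\bmod2$, the solutions are
\begin{center}\small\setlength{\tabcolsep}{4pt}
\begin{tabular}{c|ccccccccc|ccc}
$(a,k)$&(2,0)&(1,1)&(3,1)&(2,2)&(4,2)&(6,2)&(5,3)&(7,3)&(8,4)&(6,0)&(9,1)&(12,2)\\ \hline
$x$&4&1&13&7&28&67&49&97&133&64&157&292
\end{tabular}
\end{center}
The last one is regular, by the drop $109-100$.

\emph{Proof of {\rm(a)} and {\rm(b)} for $b<0$.} Passing to $(a-1,b-1)$ lowers $Q$ by
$a+b-1$. This proves (a) and leaves only $b=-a$ and $b=1-a$.

If $b=-a$, then $q(2a-1,2m+1)$ gives a drop in $(0,a)$ when $2a<m^2+m+1<3a$. From $21$ on,
consecutive values of $m^2+m+1$ have ratio below $3/2$, which settles $a\ge8$. The values
$7$ and $13$ settle $a=3,5,6$, and the drop $147-144$ settles $a=7$. There remain $a=1,2,4$,
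with $x=7,31,133$.

If $b=1-a$, then $q(2a-2,2m)$ gives a drop in $(0,a)$ when $2a-2<m^2<3a-2$. From $25$ on,
consecutive squares have ratio below $3/2$, which settles $a\ge10$. The squares $9$ and $16$
settle $a=4,5,7,8$, and the drop $217-211$ settles $a=9$. There remain $a=2,3,6$.

\emph{Proof of {\rm(c)}.} Choose $v$ of color $-1$ with $|v|^2=N$ and $-\pi/3\le\arg v\le0$.
It has the form $v=(3a-2+(2b-a)\theta)/2$ with $a\ge\max(1,|b|)$, and then $x=N$. If $b<0$
and $a+b=2$, replace the pair by $(a-1,1-a)$, which has the same $x$. By (b) the pair is
regular. For $g=N^*-N=3(a-j)-1$ we obtain:
\[
\begin{array}{lll}
\text{if } b\ge0:& g\le(3a-5)/2,& D\ge(3a-2)/2;\\
\text{if } b<0,\ a+b\le1:& g\le3a-4,& D\ge3a-2;\\
\text{if } b<0,\ a+b\ge3:\quad& g\le2-3b\ \text{ by (a)},\quad& D\ge4-3b.
\end{array}
\]
In each case $D\ge g+3/2$. If $g\ge5$, then $4(N-1)\ge(2g+3)^2-4\ge3(g+\frac{11}5)^2$.
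Otherwise $g=2$, and (c) follows from $N\ge19$.
\end{proof}

By part (c) and Table~\ref{tab}, we always have $N^*<K$ and $\frac65N^*\le2N$.

\subsection{The excess of a pure edge}\label{excess}
A triangle gives a \emph{share} to each of its pure sides. A mixed triangle $T$ gives
$c(T)-\sigma$ to its base. A pure triangle gives a side of squared length $z$ the amount
\[
s(z)=\frac{N^*-\sigma}3+\min\Bigl(\frac{z-N^*}4,\ \frac{N^*}{20}\Bigr)\ge0 .
\]
The \emph{excess} $E(e)$ of a pure edge $e$ is the sum of its two shares.

\begin{lemma}\label{shares}
{\rm(a)} The three shares of a pure triangle $T$ add up to at most $c(T)-\sigma$.

{\rm(b)} A mixed triangle with $z<K\le y$ has share at least $s(z)+2/5$.

{\rm(c)} A mixed triangle with $z\ge K$ has share at least $1/5$, except for
\begin{equation}\label{iso}
[N,N;K]=[13,13;27],\quad[28,28;48],\quad[49,49;75],
\end{equation}
whose shares are at least $-3/2$.
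\end{lemma}

\begin{proof}
We use Lemma~\ref{charge}(b) throughout.

(a) It suffices to show that $\Delta(z_1,z_2,z_3)\ge N^*+\frac14\sum(z_i-N^*)$ on the cube
$[N^*,\frac65N^*]^3$. By concavity only its vertices need checking. After scaling to
$N^*=5$, the areas there are $5$, $\sqrt{28}$, $\sqrt{95/3}$, $6$. These are at least $5$,
$5.25$, $5.5$, $5.75$.

(b) Let $N\ge19$. By Lemma~\ref{unit}(a) the charge is at least
$\Delta(N,K,z)\ge(N+K+z-8)/3$, while $s(z)\le(z-\sigma)/3$. So it suffices that
$\sqrt{3(N-1)}\ge\sigma-N+3.6$. This follows from Lemma~\ref{gaps}(c) or from
Table~\ref{tab}. For $N=13,16$ the only cases are $(N,z)=(13,21)$, $(16,21)$, $(16,27)$.
There $\Delta(N,2N,z)$ exceeds $18.5$, $20.96$, $23.1$, and the charges required are $18.4$,
$20.9$, $21.95$.

(c) For ordinary $N$, Lemma~\ref{gaps}(c) shows that the charge is at least
\[
\Delta(N,N,K)\ge(2N+K-8)/3=N-2+2\sqrt{(N-1)/3}\ge\sigma+1/5 .
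\]
For exceptional $N$ we use $z\ge K^*$. If $N=64,67,97,157,256$, then
$K^*=108,108,144,219,324$, and $\Delta(N,N,K^*)$ exceeds $72.9$, $75.8$, $108.2$, $172.7$,
$274.9$. This is enough. For the other four values, the following areas exceed $\sigma+1/5$:
\[
\begin{array}{llll}
N=13:&\Delta(13,19,26),\ \Delta(16,16,26);\qquad&N=28:&\Delta(28,31,48);\\
N=16:&\Delta(16,25,32),\ \Delta(19,19,32);&N=49:&\Delta(49,52,75),\ \Delta(49,49,84).
\end{array}
\]
This leaves $x=N$ and $(x,y)=(13,13)$, $(13,16)$, $(16,16)$, $(16,19)$, $(28,28)$, or
$(49,49)$ with $z<84$. The table lists all multiples $z\ge K$ of $3$ for which \eqref{heron}
then gives a positive integer $\Delta$. The charge
$c=\Delta+\max(z-2N,0)(z-x-y)/(3\Delta)$ is rounded down.
\begin{center}
\begin{tabular}{c|ccc|c|c|cc|ccc|c}
$x,y$&\multicolumn{3}{c|}{13, 13}&13, 16&16, 16&\multicolumn{2}{c|}{16, 19}&
\multicolumn{3}{c|}{28, 28}&49, 49\\ \hline
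$z$&27&39&48&57&48&39&63&48&84&108&75\\
$\Delta$&15&13&8&4&16&20&12&32&28&12&55\\
$c$&15&17&28&76&21&20.46&36&32&37&87&55
\end{tabular}
\end{center}
Only the triangles \eqref{iso} have $c<\sigma+1/5$, and they have $c\ge\sigma-3/2$.
\end{proof}

\begin{lemma}\label{edge}
A pure edge $e$ has $E(e)\ge2/5$, except in the following cases, where $E(e)=0$:
\begin{description}
\item[$(\alpha)$] $e$ lies between two pure triangles, and $|e|^2=N^*=\sigma$;
\item[$(\beta)$] $e$ lies between the two halves of a $\beta$-tile;
\item[$(\gamma)$] $N=16$ or $256$, and $e$ lies between a pure triangle and a corner
triangle.
\end{description}
\end{lemma}

\begin{proof}
Let $z=|e|^2$. We have $s(z)\ge1/4$ unless $z=N^*=\sigma$. This settles the case of two pure
triangles, so assume that at least one triangle is mixed.

\emph{Long bases: $z\ge K$.} Both shares are at least $1/5$ unless one triangle is in
\eqref{iso}. In that case $z=K=3m^2$ with $m=3,4,5$, and it suffices to show that the other
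triangle has share at least $2$. If it is pure, this holds because $s(K)>2$. If it has a
squared leg $\ge K$, its charge is at least $\Delta(N,K-1,K-1)>\sigma+2$. It cannot be a
second copy of $[N,N;K]$: the two would form a rhombus, so the apexes would have the same
sum as the ends of the base, which their colors forbid. By Lemma~\ref{unit} it is otherwise
tight, with $a,b\ge1$ and $a^2-ab+b^2=m^2$. Then $a=b=m$. So its squared sides, and hence
its charge, are at least $3m^2-3m+1>\sigma+2$.

\emph{Short bases: $z<K$.} A mixed triangle on $e$ either falls under
Lemma~\ref{shares}(b), or has all squared sides below $K$. In the second case it is tight,
its charge is its area, and we call it \emph{small}. A triangle that is not small has share
at least $s(z)$. A small one with $\Delta>\sigma$ has share at least $1/2$, as $\Delta$ is
an integer. So we may assume that $e$ is the base of a small triangle $T$ with
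$\eta=\sigma-\Delta(T)\ge0$. Let $T'$ be the other triangle.

The parameters of $T$ satisfy $a+b=z-\Delta\ge0$, so $a\ge\max(1,|b|)$. Also
$\Delta-x=2a-b-1\ge0$. Hence $N\le x\le\Delta\le\sigma\le N^*$, and so
\begin{equation}\label{eta}
N^*=x^*=z-3j,\qquad 0\le\eta\le a+b-3j .
\end{equation}

Suppose $(a,b)$ is regular. If $b<0$, then $j\ge\max(1,a+b-1)$ contradicts \eqref{eta}. So
$b\ge0$ and $2j\ge a+1$. Now \eqref{eta} gives $\eta\le(k-3)/2$, and in particular $k\ge3$.
If $T'$ is small, Lemma~\ref{unit}(c) gives $E(e)\ge2z-3a-2N^*=6j-3a\ge3$. Otherwise we use
$j\ge k-1$ and $N^*\ge x=((3a-2)^2+3k^2)/4\ge2k^2$ to get
\[
E(e)\ge s(z)-\eta\ge\min\Bigl(\frac{3(k-1)}4,\ \frac{k^2}{10}\Bigr)-\frac{k-3}2\ge\frac25 .
\]

Suppose $(a,b)$ is irregular, and consult Lemma~\ref{gaps}(b). Since $x^*=N^*$, either $x=N$
or $(N,x)$ is $(13,16)$, $(28,31)$ or $(64,67)$. In these three cases $\Delta$ is at least
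$20$, $36$, $74$, which exceeds $\sigma$. The pair $(3,-2)$ has $\Delta=56>\sigma$ as well.
Two possibilities remain.

The first is $T=[N,y_0;z_0]$, with $\eta=k/2$. Table~\ref{tab} shows that
$s(z_0)\ge\eta+1/2$, so we may assume that $T'$ is small. Here $2\sigma=2z-3a$ and $a>b$. By
Lemma~\ref{unit}(c), either $T\cup T'$ is a $\beta$-tile and $E(e)=0$, or $E(e)\ge3$.

The second is that $T$ is a corner triangle, with $z=N^*$ and $\eta=s(z)=1/4$. If $T'$ is
pure, we are in case $(\gamma)$. If $T'$ falls under Lemma~\ref{shares}(b), then
$E(e)\ge2/5$. If $T'$ is small, we may assume $\Delta(T')\ge N^*-1$, since otherwise the
regular case applies to $T'$. The total area is then at least $2N^*-2$, and it is a multiple
of $3$ by Lemma~\ref{unit}(c). So $E(e)\ge2N^*-2\sigma=3/2$.
\end{proof}

Call a pure edge a \emph{defect} if $E(e)>0$. Lemmas \ref{charge}(a), \ref{shares}(a) and
\ref{edge} now give \eqref{key}.

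\subsection{Proof of Theorem I}
We return to all cases. The \emph{center} of a defect is its circumcenter if it is a
triangle, and its midpoint if it is an edge. Let $\rho=\sqrt3\,\ell/2$ be the height of a
template. Then $\rho\ge R$ in Section~\ref{easy}, $\rho\ge2R$ for ordinary $N$, and
$\rho\ge6R$ for the seven values of type $\beta$.

\begin{lemma}\label{rigid}
In cases {\rm(i)} and {\rm(ii)} of Theorem~I, let $U$ be a convex set all of whose points
are farther than $\rho$ from every center of a defect. Then $\psi$ agrees on $U$ with one of
the listed configurations.
\end{lemma}

\begin{proof}
The triangles meeting $U$ are connected through common sides. None of them is a defect or
has a defect as a side. So either all are equilateral of squared side $\sigma$, or all are
halves of $\beta$-tiles. In the first case they belong to one $\alpha$-configuration.

In the second case let $OABC$ be a tile meeting $U$. As $\rho\ge6R$, it is completely
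surrounded by $\beta$-tiles. It suffices to show that its four neighbors belong to the
tiling that it generates. The angles $\angle A$ and $\angle C$ lie in $(\pi/3,\pi/2)$, so
$\angle B=4\pi/3-\angle A-\angle C$ lies in $(\pi/3,2\pi/3)$.

The neighbor across $AB$ or $BC$ is the image of $OABC$ under the half-turn or the
reflection that preserves this side. Reflection in $AB$ is impossible: it moves $O$ by the
squared distance $3(\sigma+k/2)^2/y_1$, which by Table~\ref{tab} is not an integer. Suppose
the neighbor across $BC$ is the mirror image. Applying the last remark to both tiles, we
find the consecutive angles $\angle A,\angle B,\angle B,\angle A$ at the point $B$. They
leave a gap $2\angle C-2\pi/3\in(0,\pi/3)$, which no tile can fill. So both neighbors are
half-turn images. They leave a gap $2\pi/3$ at $B$, which can only be filled by the corner
$O$ of a single tile.

A $\beta$-tile is determined by its two sides at $O$. Indeed, by \eqref{tile},
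$B=A+C-O+\epsilon$ with $|\epsilon|=1$. As $B$ has the color of $O$, there are three
candidates for $\epsilon$, at mutual angles $2\pi/3$. But $\epsilon$ makes the angle
$\arg v<\pi/3$ with $A+C-2O$, and only one candidate can do so.

Thus all four tiles at $B$ belong to the generated tiling. The neighbors across $AB$ and
$BC$ have their own corners of type $B$ at the points $A$ and $C$, so the same holds there.
This covers the neighbors across $OA$ and $OC$.
\end{proof}

\begin{proof}[Proof of Theorem I]
By saturating and using \eqref{key}, we see that every periodic AC has $\df\ge0$. It is a
ground state if and only if $\df=0$. Indeed, a local improvement, repeated periodically,
lowers the deficit. Conversely, if $\df>0$, then inserting a listed configuration in a large
square gains a number of particles of the order of the area, and loses one of the order of
the perimeter.

So the listed configurations are PGSs, and every PGS is saturated and has no defects. In
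cases (i) and (ii), Lemma~\ref{rigid} with $U=\mathbb C$ finishes the classification. The
list is finite because its members have a common period lattice.

In case (iii) every pure edge is of type $(\gamma)$. So the plane splits into pure
equilateral triangles, each with three corner triangles attached. On a given side, the two
possible apexes of a corner triangle are at squared distance $(2D+1)^2/N^*\notin\bbZ$, so
only one lies in $\bbA$. Rotation of the pure triangle through $2\pi/3$ preserves $\bbA$.
Hence it permutes the three corner triangles, and the four triangles form a $\gamma$-tile.
\end{proof}

\section{The Peierls bound}\label{peierls}

\begin{proof}[Proof of Theorem II]
Fill each component of the complement of $\Supp\Gamma$ with the PGS that borders it. This
gives an AC $\psi$ whose only contour is $\Gamma$. Place it on a large torus made of
templates. Every PGS has area $2\sigma$ per particle in each template, so
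$w(\Gamma)=u^{-\df(\psi)}$. Saturate $\psi$ by adding $m_1$ particles, and let the result
have $m_2$ defects. By \eqref{key},
\[
\df(\psi)\ge m_1+\frac{m_2}{5\sigma}.
\]
By Lemma~\ref{rigid}, the block of any template of $\Supp\Gamma$ contains an added particle,
or meets the closed disk of radius $\rho$ about the center of a defect. A particle lies in
$9$ blocks. Such a disk meets at most $3$ rows and $3$ columns of templates, hence at most
$25$ blocks. Therefore $\|\Gamma\|\le9m_1+25m_2\le125\,\sigma\df(\psi)$.
\end{proof}

\section{A note on sliding for $D^2=16$ and $256$}\label{sliding}

Let $D=4$ or $16$, and put $L=2D+1$. Both $L$ and $D+2$ are divisible by $3$. The set
\[
\varphi=1+\{0,\,D,\,D\omega,\,D\bar\omega\}+L\bbA\subset\bbH
\]
is a $\gamma$-configuration in which whole tiles meet side to side. Its images under lattice
symmetries are the PGSs listed in \cite{MSS}.

The lines $\operatorname{Im}v=mL\sqrt3/2$, $m\in\bbZ$, cut this tiling into strips. The
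particles on the $m$-th line have real parts in $\{1,\,D+1\}+mL/2+L\bbZ$. The reflection
$v\mapsto D+2-\bar v$ preserves $\bbH$, each strip, and the set of particles on each line.
So it can be applied to \emph{any collection of strips}, and the result is again a
$\gamma$-configuration.

The particles inside a strip form a zigzag row, and the reflection has the effect of
shifting this row by $-1$. In the strip above the real axis, for example, their real parts
modulo $L$ change from $1-D/2$ and $(D+3)/2$ to $-D/2$ and $(D+1)/2$. Periodic choices of
strips thus give infinitely many PGSs. This completes the proof of Theorem~I.

The Peierls bound relative to the list of \cite{MSS} fails too. In $\varphi$, take any
number of consecutive particles of one zigzag row, remove the leftmost, and shift the others
by $-1$. The result is admissible. Indeed, the shifted particles are compatible with
everything outside the row, they move away from the part of the row on their right, and they
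stay at least $L-1$ from the part on their left. So there are arbitrarily long contours of
weight $u^{-1}$.

\end{document}
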